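\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}[2]{[\![#1,#2]\!]}
\newcommand{\Her}{\mathfrak{a}}
\newcommand{\dist}{\mathfrak{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\nn}[1]{\|#1\|_{2}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Matrix regularization of membranes]
{Convergence of the matrix regularization of membranes
by Berezin-Toeplitz quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berezin-Toeplitz quantization turns the equation of the relativistic
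membrane into the matrix model of Goldstone and Hoppe. It is shown that
the solutions of the matrix model converge to the membrane, in every
genus, for as long as the membrane is smooth and embedded. The
convergence is stable, uniformly in the size of the matrices, and the
star product gives the complete asymptotic expansion. The membrane is
also derived from the quantum matrix model, including its
supersymmetric version, under a condition on Planck's constant which
is necessary for the convergence considered. For immersed membranes the
stability fails. The results hold for compact quantizable K\"ahler
manifolds of any dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

In 1982 Goldstone and Hoppe proposed to regularize the relativistic
membrane by matrices \cite{Hop}. In the light-cone gauge the equation
of motion is written with the Poisson bracket of the surface. If
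functions are replaced by Hermitian matrices, and the bracket by a
multiple of the commutator, a finite-dimensional Hamiltonian system
results. De Wit, Hoppe and Nicolai used its supersymmetric version to
define the quantum supermembrane \cite{dWHN}. Banks, Fischler, Shenker
and Susskind proposed the same model as a definition of M-theory
\cite{BFSS}. One of their main arguments was that it contains
membranes.

This application was one of the reasons for studying Berezin-Toeplitz
quantization on general compact K\"ahler manifolds. Bordemann, Hoppe,
Schaller and Schlichenmaier conjectured that the Poisson algebra is
always a limit of matrix algebras \cite{BHSS}. Bordemann, Meinrenken
and Schlichenmaier proved this \cite{BMS}, and Schlichenmaier showed
that the matrix product is described to all orders by a star product
\cite{Sch}.

These theorems show that the two \emph{equations} are close. The
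regularization is justified only if their \emph{solutions} are close,
and this does not follow. The frequencies of the matrix model grow
with the size of the matrices. Its potential is not convex, and it has
flat directions, which correspond to thin spikes on the membrane
\cite{dWLN}. A direct use of Gronwall's lemma gives constants which
grow exponentially with a power of the size.

In this article the convergence of the solutions is proved. An embedded
membrane is followed by every matrix solution which starts near it in
the energy norm, and the constants do not depend on the size of the
matrices (Theorem~\ref{T:class}). For Toeplitz initial data the solution
has a complete expansion in operator norm, governed by the star product.
The same stability holds for the Schr\"odinger equation of the bosonic
and of the supersymmetric matrix model. In particular, gauge invariant
states exist which follow any given embedded membrane
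(Theorem~\ref{T:quant}).

To my knowledge convergence was known before only for symmetric
solutions, where both equations reduce to the same ordinary
differential equations; see e.g.\ \cite{KT}. The membrane equation
itself is locally well-posed by work of Allen, Andersson and Restuccia
\cite{AAR}. The closest convergence theorems concern Zeitlin's matrix
model for the two-dimensional Euler equation. They are due to Gallagher
\cite{Gal} for the torus and to Modin and Viviani \cite{MV} for the
sphere.

The proof is a noncommutative form of the relative energy method of
Dafermos \cite{Daf}. For the modulated energy in singular limits see
Brenier \cite{Br1}, and for its use with quantum states see Golse and
Paul \cite{GP}. Treating the brackets as additional unknowns is an idea
from polyconvex elastodynamics \cite{DST} and from Brenier's work on
the Born-Infeld equations \cite{Br2}. The new step is the following.
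On an embedded membrane the velocity and the brackets are functions of
the position. We evaluate these functions on the \emph{unknown}
matrices by the Weyl calculus, and compare the result with the velocity
and the commutators of these matrices. In the time derivative of this
quantity the large terms cancel exactly.

The scope of the quantum result should be stated clearly. It concerns
membranes which are large in Planck units, and the limit is the
classical bosonic membrane. The limit at fixed size, which is the
subject of the conjecture in \cite{BFSS}, is not treated.

Section~\ref{S:set} contains the definitions and the two theorems.
Section~\ref{S:weyl} provides the estimates for the Weyl calculus. The
theorems are proved in Sections~\ref{S:class} and~\ref{S:quant}.
Section~\ref{S:add} treats the existence of embedded solutions, the
Gauss law and the convergence of observables. It ends with an example
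showing that ``embedded'' cannot be replaced by ``immersed''.

\section{The Set-Up and the Main Results}\label{S:set}

Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension
$n\ge1$, not necessarily connected, with a very ample quantum line
bundle $L$. Let $\mu$ be the Liouville measure of total mass one. For
$f\in C^\infty(M)$ let $T_f=T_f^{(m)}$ be the Toeplitz operator on
$\Gamma_{hol}(M,L^m)$, i.e.\ multiplication by $f$ followed by
orthogonal projection. This space has dimension $N=O(m^n)$. We call its
endomorphisms matrices, and denote the real space of Hermitian ones by
$\Her$. Put
\[
\tau=\tfrac1N\Tr,\qquad \langle A,B\rangle=\tau(A^*B),\qquad
|A|=\langle A,A\rangle^{1/2},\qquad \mb AB=\ii m\,[A,B].
\]
The operator norm is $\|A\|$. We have $|A|\le\|A\|\le\sqrt N\,|A|$, and
$|AB|$ and $|BA|$ are at most $\|A\|\,|B|$. For a tuple of matrices
either norm means the root of the sum of the squares.

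The following facts are all we need about the quantization.

\begin{theorem}[\cite{BMS}, \cite{Sch}, \cite{KS}]\label{T:BT}
We have $T_1=\mathrm{id}$, $T_f^*=T_{\bar f}$, $\|T_f\|\le\sup|f|$ and
$\tau(T_f)=\int f\,d\mu+O(1/m)$. There is a star product
$f\star g=\sum_j\nu^jC_j(f,g)$ with bidifferential operators $C_j$,
such that $C_0(f,g)=fg$, $C_1(f,g)-C_1(g,f)=-\ii\{f,g\}$,
$\overline{f\star g}=\bar g\star\bar f$, and for every $K$
\begin{equation}\label{E:star}
\Big\|T_fT_g-\sum_{j<K}m^{-j}T_{C_j(f,g)}\Big\|=O(m^{-K}).
\end{equation}
\end{theorem}

By the Banach-Steinhaus theorem the constant in \eqref{E:star} is at
most a multiple of $\|f\|_{C^l}\|g\|_{C^l}$, for some $l=l(K)$. The same
remark applies to the trace. The bracket
\[
\{f,g\}_\nu=\frac{\ii}{\nu}\,(f\star g-g\star f)=\{f,g\}+O(\nu)
\]
is real on real functions. By \eqref{E:star} it gives the asymptotic
expansion of $\mb{T_f}{T_g}$, with $\nu=1/m$.

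Let $I=[0,t_1]$, and let $X:I\times M\to\R^d$ be smooth. We write
$X_t=X(t,\cdot)$, while indices $i,j,k$ denote components. The
\emph{membrane equation} is
\begin{equation}\label{E:mem}
\ddot X_i=\sum_j\{X_j,\{X_j,X_i\}\}.
\end{equation}
We call a solution \emph{embedded} if every $X_t$ is an embedding. We
call it \emph{constrained} if the one-form $\sum_i\dot X_i\,dX_i$ on $M$
is exact at $t=0$. For $n=1$ the constrained solutions describe
relativistic membranes in Minkowski space of dimension $d+2$ in the
light-cone gauge \cite{Hop}, \cite{dWHN}. Every embedding and every
initial velocity give an embedded solution on some interval
(Proposition~\ref{P:exist}).

For $Z\in\Her^d$ put $F_{ij}=F_{ij}(Z)=\mb{Z_i}{Z_j}$. The
\emph{matrix model} is
\begin{equation}\label{E:mat}
\ddot Z_i=\sum_j\mb{Z_j}{F_{ji}}=-\nabla_iV,\qquad
V(Z)=\tfrac14|F(Z)|^2 .
\end{equation}
Its solutions exist for all times, since the energy is conserved. We
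measure their distance from the membrane by
\[
\delta(t)=|Z(t)-T_{X_t}|+|\dot Z(t)-T_{\dot X_t}|
+|F(Z(t))-T_{\{X_t,X_t\}}| ,
\]
where $\{X,X\}$ is the tuple of all $\{X_i,X_j\}$.

Throughout, $C$ denotes constants which depend on $M$, $L$, $X$ and
fixed auxiliary functions. They do not depend on $m$, on $t\in I$, on
Planck's constant, or on the solution of the matrix model.

\begin{theorem}\label{T:class}
Let $X$ be an embedded solution of \eqref{E:mem} on $I$.

(a) Every solution of \eqref{E:mat} satisfies
\[
\delta(t)\le C\Big(\delta(0)+\frac1m\Big),\qquad t\in I .
\]

(b) For arbitrary smooth initial values of $X^{(k)}$ and
$\dot X^{(k)}$, $k\ge1$, there is a unique series
$\sum_{k\ge0}\nu^kX^{(k)}$ of smooth maps $I\times M\to\R^d$, with
$X^{(0)}=X$, which solves \eqref{E:mem} with the bracket
$\{\,,\}_\nu$. If a sequence of solutions of \eqref{E:mat} has the
expansions
\[
Z(t)\sim\sum_km^{-k}\,T_{X^{(k)}_t},\qquad
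\dot Z(t)\sim\sum_km^{-k}\,T_{\dot X^{(k)}_t}
\]
in operator norm at $t=0$, then it has them uniformly on $I$.
\end{theorem}

In particular, the solution with $Z(0)=T_{X_0}$ and
$\dot Z(0)=T_{\dot X_0}$ satisfies $\|Z(t)-T_{X_t}\|\le C/m$.

We turn to the quantum model. Choose an orthonormal basis $e_a$ of
$\Her$, write $Z_i=\sum_az_{ia}e_a$, and put
$c_{abc}=\langle e_a,\mb{e_b}{e_c}\rangle$. The wave functions lie in
$L^2(\Her^d;\Sp)$, with norm $\nn\cdot$. The momentum is
$P=-\ii\hbar\nabla$. The evolution is $\psi(t)=e^{-\ii tH/\hbar}\psi$,
where
\[
H=-\frac{\hbar^2}2\Delta+V(Z)+\Lambda(Z).
\]
In the \emph{bosonic model} $\Sp=\C$ and $\Lambda=0$. In the
\emph{supersymmetric model} $d=9$, and $\Sp$ is the exterior algebra of
$\C^8\otimes_{\R}\Her$. It carries Hermitian operators
$\theta_{\alpha a}$, $1\le\alpha\le16$, with
$\theta_{\alpha a}\theta_{\beta b}+\theta_{\beta b}\theta_{\alpha a}
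=\delta_{\alpha\beta}\delta_{ab}$. With the real symmetric Dirac
matrices $\gamma^i$ of size $16$,
\[
\Lambda(Z)=\frac{\ii\hbar}2\sum\gamma^i_{\alpha\beta}\,c_{abc}\,z_{ic}\,
\theta_{\alpha a}\theta_{\beta b}.
\]
Up to scaling this is the Hamiltonian of \cite{dWHN} and \cite{BFSS}.
The gauge group $U(N)$ acts on $\Her^d$ and on $\Sp$ by conjugation. It
commutes with $H$, and it fixes $1\in\Sp$. The physical states are the
invariant ones. By a \emph{state} we mean a Schwartz function of norm
one. States remain states under the evolution (Lemma~\ref{L:dom}).

Let $X$ be embedded. Then $(t,\sigma)\mapsto(t,X_t(\sigma))$ embeds
$I\times M$ in $I\times\R^d$. Hence we can fix real functions $v_i$ and
$b_{ij}=-b_{ji}$ in $C_c^\infty(I\times\R^d)$ with
\begin{equation}\label{E:vb}
v_i(t,X_t)=\dot X_i,\qquad b_{ij}(t,X_t)=\{X_i,X_j\}.
\end{equation}
A function $f\in C_c^\infty(\R^d)$ is evaluated on $Z\in\Her^d$ by the
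Weyl calculus:
\[
f(x)=\int e^{\ii\xi\cdot x}\hat f(\xi)\,d\xi,\qquad
f(Z)=\int e^{\ii\xi\cdot Z}\hat f(\xi)\,d\xi .
\]
Let $\dist_t(Z)=\min_{U\in U(N)}|Z-UT_{X_t}U^*|$ be the distance from
the gauge orbit of the quantized membrane. For a state $\psi$ define
$\D_t(\psi)\ge0$ by
\[
\D_t(\psi)^2=\nn{\dist_t\psi}^2+\nn{(P-v(t,Z))\psi}^2
+\tfrac12\nn{(F-b(t,Z))\psi}^2 .
\]
In the last two terms the norm $|\cdot|$ is used on the matrix factor.
The quantity $\D_t$ is gauge invariant. It is the root mean square
deviation of position, velocity and commutators from their values on
the membrane. Finally put
\[
\eps=\hbar\,m\,N^2 .
\]
This is the order of the zero-point energy of $N^2$ oscillators of
frequency~$m$.

\begin{theorem}\label{T:quant}
Let $X$ be an embedded solution of \eqref{E:mem} on $I$. The following
holds in the bosonic and in the supersymmetric model.

(a) For every state $\psi$ and $t\in I$,
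\[
\D_t(\psi(t))\le C\Big(\D_0(\psi)+\frac1m+\eps\Big).
\]

(b) If $X$ is constrained and $\eps\le1$, there is a gauge invariant
state $\psi$ with
\[
\D_t(\psi(t))\le C\Big(\frac1m+\sqrt\eps\Big)
\qquad\text{for all }t\in I .
\]

(c) There are $c>0$ and $m_0$ such that
$\D_t(\psi)\ge c\min(1,\sqrt\eps)$ for all $m\ge m_0$, all $t\in I$ and
all states $\psi$.
\end{theorem}

Thus, for constrained $X$ and $m\to\infty$, there are physical states
with $\sup_I\D_t(\psi(t))\to0$ if and only if $\eps\to0$. For surfaces
$N$ is of order $m$, and the condition reads $\hbar N^3\to0$. If
$\hbar$ is scaled out of $H$, it says that the diameter of the membrane
in Planck units is large compared with $N$.

\section{Weyl Calculus}\label{S:weyl}

For the Weyl calculus in general see \cite{And}. We need estimates which
do not depend on $N$. Put $[f]_k=\int(1+|\xi|)^k|\hat f(\xi)|\,d\xi$.
Clearly $\|f(Z)\|\le[f]_0$ and $f(UZU^*)=Uf(Z)U^*$, and $f(Z)$ is
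Hermitian for real $f$. The differential of $Z\mapsto f(Z)$ is
\begin{equation}\label{E:duh}
df(Z)W=\int\!\!\int_0^1e^{\ii s\xi\cdot Z}\,(\ii\xi\cdot W)\,
e^{\ii(1-s)\xi\cdot Z}\,ds\,\hat f(\xi)\,d\xi .
\end{equation}
We use this formula for tuples $W$ of arbitrary complex matrices. We
write $F_j=(F_{j1},\dots,F_{jd})$, and similarly $b_j$.

For every matrix $A$ we have $\sum_ae_aAe_a=N^2\tau(A)\,\mathrm{id}$.
In particular
\begin{equation}\label{E:csum}
\sum_{a,b,c}c_{abc}^2=\sum_{a,b}|\mb{e_a}{e_b}|^2=2m^2(N^4-N^2).
\end{equation}

\begin{lemma}\label{L:weyl}
Let $f,g_1,\dots,g_d\in C_c^\infty(\R^d)$ and $Z,\tilde Z\in\Her^d$.

(a) We have $|df(Z)W|\le[f]_1|W|$ and
$|f(Z)-f(\tilde Z)|\le[f]_1|Z-\tilde Z|$. The same holds for the
operator norm. Moreover,
\[
|(df(Z)-df(\tilde Z))W|\le[f]_2\,|Z-\tilde Z|\,\|W\| .
\]

(b) $\mb{Z_j}{f(Z)}=df(Z)F_j$.

(c) $|df(Z)g(Z)-(g\cdot\nabla f)(Z)|\le[f]_2\sum_k[g_k]_1\,|F(Z)|/m$.

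(d) The Laplacian of $Z\mapsto f(Z)$ has operator norm at most
$N^2[f]_2$.

(e) The gradient of $Z\mapsto\tau(f(Z))$ is $(\nabla f)(Z)$, and
$\sum_i[Z_i,(\partial_if)(Z)]=0$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{E:duh}, because the exponentials are
unitary and
$|e^{\ii s\xi\cdot Z}-e^{\ii s\xi\cdot\tilde Z}|\le s|\xi|\,|Z-\tilde Z|$.
Part (b) is the derivative of the covariance under conjugation.

For Hermitian $A,B$ the derivative of
$e^{\ii sA}e^{\ii sB}e^{\ii(1-s)(A+B)}$ is
$e^{\ii sA}[\ii A,e^{\ii sB}]e^{\ii(1-s)(A+B)}$. Hence
$|e^{\ii A}e^{\ii B}-e^{\ii(A+B)}|\le\frac12|[A,B]|$. Applying this
twice we get
\[
|e^{\ii s\xi\cdot Z}e^{\ii\eta\cdot Z}e^{\ii(1-s)\xi\cdot Z}
-e^{\ii(\xi+\eta)\cdot Z}|
\le\tfrac12|[\xi\cdot Z,\eta\cdot Z]|\le|\xi|\,|\eta|\,|F|/m .
\]
Integration against $\ii\xi_k\hat f(\xi)\hat g_k(\eta)$ gives (c).

The Laplacian of $e^{\ii\xi\cdot Z}$ is
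\[
-2|\xi|^2\int_{s_0+s_1+s_2=1}e^{\ii s_0\xi\cdot Z}
\Big(\sum_ae_a\,e^{\ii s_1\xi\cdot Z}e_a\Big)e^{\ii s_2\xi\cdot Z}
\,ds_0\,ds_1 .
\]
The inner sum has norm at most $N^2$, and the simplex has area $1/2$.
This gives (d). Part (e) follows from \eqref{E:duh}, the cyclicity of
the trace and $[\xi\cdot Z,e^{\ii\xi\cdot Z}]=0$.
\end{proof}

\begin{lemma}\label{L:toe}
Let $g\in C_c^\infty(I\times\R^d)$. Then
$\|g(t,T_{X_t})-T_{g(t,X_t)}\|\le C/m$. Hence for all $Z\in\Her^d$ and
all unitary $U$,
\begin{equation}\label{E:near}
|g(t,Z)-UT_{g(t,X_t)}U^*|\le C\big(|Z-UT_{X_t}U^*|+1/m\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\xi\cdot X_t$. The derivative in $s$ of
$e^{\ii(1-s)T_h}T_{\exp(\ii sh)}$ is
\[
\ii\,e^{\ii(1-s)T_h}\big(T_{h\exp(\ii sh)}-T_hT_{\exp(\ii sh)}\big).
\]
By \eqref{E:star} with $K=1$ its norm is at most $C(1+|\xi|)^{l+1}/m$.
So $\|e^{\ii T_h}-T_{\exp(\ii h)}\|$ has the same bound. Integrate
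against $\hat g(t,\xi)$. Then \eqref{E:near} follows from
Lemma~\ref{L:weyl}(a).
\end{proof}

\section{Proof of Theorem \ref{T:class}}\label{S:class}

\subsection{The modulated variables}
For $g\in C^\infty(\R^d)$ the chain rule gives
$\{X_j,g(X)\}=(b_j\cdot\nabla g)(X)$. Therefore the functions
\begin{equation}\label{E:RS}
\begin{aligned}
R_i&=\sum_jb_j\cdot\nabla b_{ji}-\partial_tv_i-v\cdot\nabla v_i,\\
S_{ij}&=b_i\cdot\nabla v_j-b_j\cdot\nabla v_i-\partial_tb_{ij}
-v\cdot\nabla b_{ij}
\end{aligned}
\end{equation}
vanish at the points $(t,X_t(\sigma))$. For $R_i$ this is
\eqref{E:mem}. For $S_{ij}$ it is the Leibniz rule for
$\partial_t\{X_i,X_j\}$. Their matrix analogues are
\begin{align*}
A_i(t,Z)&=\sum_j\mb{Z_j}{b_{ji}}-\partial_tv_i-dv_i\,v,\\
B_{ij}(t,Z)&=\mb{Z_i}{v_j}-\mb{Z_j}{v_i}-\partial_tb_{ij}-db_{ij}\,v .
\end{align*}
Here, and in all matrix formulas below, $v$, $b$ and their derivatives
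are evaluated at $(t,Z)$. Put
\[
q=q(t,Z)=F(Z)-b(t,Z).
\]
A tilde denotes the corresponding quantity for $\tilde Z$.

\begin{lemma}\label{L:AB}
(a) If $\|F(\tilde Z)\|\le C$, then for all $Z$
\[
|A-\tilde A|+|B-\tilde B|\le C\big(|Z-\tilde Z|+|q-\tilde q|\big).
\]

(b) For all $Z$ we have $|A|+|B|\le C\,(\dist_t(Z)+|q|+1/m)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:weyl}(b), $A$ and $B$ are sums of terms of the forms
$g(Z)$, $dg(Z)v(Z)$ and $dg(Z)F_j(Z)$, with fixed functions $g$. For the
last form write
\[
dg(Z)F_j-dg(\tilde Z)\tilde F_j
=dg(Z)(F_j-\tilde F_j)+(dg(Z)-dg(\tilde Z))\tilde F_j .
\]
We have $|F-\tilde F|\le|q-\tilde q|+C|Z-\tilde Z|$, so
Lemma~\ref{L:weyl}(a) gives the required bound. The other two forms are
treated in the same way. This proves (a).

Let $\tilde Z=T_{X_t}$. By Theorem~\ref{T:BT} and Lemma~\ref{L:toe},
$\|\tilde q\|\le C/m$ and $\|\tilde F\|\le C$. So we may replace
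$\tilde F_j$ by $b_j(t,\tilde Z)$ and apply Lemma~\ref{L:weyl}(c). This
shows that $\tilde A$ and $\tilde B$ differ from $R(t,\tilde Z)$ and
$S(t,\tilde Z)$ by $O(1/m)$ in the norm $|\cdot|$. The latter are
$O(1/m)$ by Lemma~\ref{L:toe}. The same holds on the gauge orbit of
$\tilde Z$. Apply (a) to the point of this orbit closest to $Z$.
\end{proof}

Let $Z(t)$ be any smooth path in $\Her^d$. Put $p=\dot Z-v(t,Z)$, and
let $r_i=\ddot Z_i-\sum_j\mb{Z_j}{F_{ji}}$ be its residual. Substituting
$\dot Z=p+v$ and $F=q+b$ we obtain the exact equations
\begin{equation}\label{E:pq}
\begin{aligned}
\dot p_i&=\sum_j\mb{Z_j}{q_{ji}}+A_i-dv_i\,p+r_i,\\
\dot q_{ij}&=\mb{Z_i}{p_j}-\mb{Z_j}{p_i}+B_{ij}-db_{ij}\,p .
\end{aligned}
\end{equation}
The brackets displayed here carry the large factor $m$. But
$\mb{Z_j}{\cdot\,}$ is skew-adjoint for $\langle\,,\rangle$. Hence for
arbitrary complex matrices $p_i$ and $q_{ij}=-q_{ji}$,
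\begin{equation}\label{E:cancel}
2\sum_{i,j}\re\langle p_i,\mb{Z_j}{q_{ji}}\rangle
+\sum_{i,j}\re\langle q_{ij},\mb{Z_i}{p_j}-\mb{Z_j}{p_i}\rangle=0 .
\end{equation}

\subsection{The stability}

\begin{proposition}\label{P:stab}
Let $\tilde Z:I\to\Her^d$ be a smooth path with
$\|\tilde p\|+\|\tilde q\|\le C/m$. Let $Z$ solve \eqref{E:mat}, and put
$Y=Z-\tilde Z$ and $\tilde\delta=|Y|+|\dot Y|+|F-\tilde F|$. Then
\[
\tilde\delta(t)\le C\big(\tilde\delta(0)+\sup_I|\tilde r|\big).
\]
\end{proposition}

\begin{proof}
Put $p'=p-\tilde p$, $q'=q-\tilde q$ and
$E=|Y|^2+|p'|^2+\frac12|q'|^2$. By Lemma~\ref{L:weyl}(a), $\sqrt E$ and
$\tilde\delta$ are bounded by constant multiples of each other. Also
$|\dot Y|\le C\sqrt E$.

Subtract the equations \eqref{E:pq} for the two paths. We have
\[
\mb{Z_j}{q_{ji}}-\mb{\tilde Z_j}{\tilde q_{ji}}
=\mb{Z_j}{q'_{ji}}+\mb{Y_j}{\tilde q_{ji}} .
\]
The norm of the last term is at most $2m|Y|\,\|\tilde q\|\le C|Y|$.
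The brackets containing $p$ are treated in the same way. Since
$\tilde F=\tilde q+b(t,\tilde Z)$ is bounded in operator norm,
Lemma~\ref{L:AB}(a) applies. Lemma~\ref{L:weyl}(a) bounds the
differences of the terms $dv_i\,p$ and $db_{ij}\,p$. Altogether
\begin{align*}
\dot p'_i&=\sum_j\mb{Z_j}{q'_{ji}}-\tilde r_i+O(\sqrt E),\\
\dot q'_{ij}&=\mb{Z_i}{p'_j}-\mb{Z_j}{p'_i}+O(\sqrt E)
\end{align*}
in the norm $|\cdot|$. By \eqref{E:cancel} the brackets do not
contribute to $\dot E$. Thus $\dot E\le C(E+|\tilde r|^2)$, and
Gronwall's lemma gives the claim.
\end{proof}

\subsection{The formal solution}
In order $\nu^k$, $k\ge1$, the deformed equation is a linear equation
for $Y=X^{(k)}$:
\begin{equation}\label{E:lin}
\ddot Y_i=\sum_j\big(\{Y_j,\{X_j,X_i\}\}+\{X_j,\Phi_{ji}\}\big)+h_i .
\end{equation}
Here $\Phi_{ij}=\{Y_i,X_j\}+\{X_i,Y_j\}$, and $h$ is real, smooth and
determined by the lower orders. We show that \eqref{E:lin} has a unique
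smooth solution on $I\times M$ for all smooth initial data.

For $g\in C_c^\infty(I\times\R^d)$ write
$g'Y=\sum_k(\partial_kg)(t,X)\,Y_k$. The chain rule gives
\[
\{Y_j,g(t,X)\}+\{X_j,g'Y\}
=\sum_k(\partial_kg)(t,X)\,\Phi_{jk}
+\sum_k\{X_j,(\partial_kg)(t,X)\}\,Y_k .
\]
The right hand side contains no derivatives of $\Phi$ or $Y$. Put
$\pi=\dot Y-v'Y$ and $\kappa=\Phi-b'Y$. Using the last identity for
$g=b_{ji}$ and $g=v_j$ we obtain
\begin{equation}\label{E:sym}
\begin{aligned}
\dot Y&=\pi+v'Y,\\
\dot\pi_i&=\sum_j\{X_j,\kappa_{ji}\}+\ell_i(Y,\pi,\kappa)+h_i,\\
\dot\kappa_{ij}&=\{X_i,\pi_j\}-\{X_j,\pi_i\}+\ell_{ij}(Y,\pi,\kappa).
\end{aligned}
\end{equation}
The $\ell$'s are linear, of order zero, with smooth coefficients. The
second line is equivalent to \eqref{E:lin}. The third line holds for
every $Y$, if $\pi$ and $\kappa$ are defined as above.

Regard \eqref{E:sym} as a system for independent unknowns $Y$, $\pi$
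and $\kappa_{ij}$, $i<j$. It is linear and symmetric hyperbolic on the
compact manifold $M$. So it has a unique smooth solution on $I$
\cite[Ch.~16]{Tay}. For this solution both $\kappa$ and $\Phi-b'Y$
satisfy the third line, with the same $Y$ and $\pi$. Their difference
solves a homogeneous linear ordinary differential equation in $t$. If it
vanishes at $t=0$ it vanishes on $I$, and then $Y$ solves
\eqref{E:lin}. This proves the first assertion of (b).

\subsection{The asymptotic expansion}
Fix $K\ge0$ and put $\tilde Z=\sum_{k\le K}m^{-k}T_{X^{(k)}}$. By
Theorem~\ref{T:BT}, the tuples $\tilde Z$, $\dot{\tilde Z}$ and
$\tilde F$ differ from $T_X$, $T_{\dot X}$ and $T_{\{X,X\}}$ by
$O(1/m)$ in operator norm. With \eqref{E:vb}, Lemma~\ref{L:weyl}(a) and
Lemma~\ref{L:toe} we get $\|\tilde p\|+\|\tilde q\|\le C/m$.

Expand the double brackets in $\tilde r$ by \eqref{E:star}. The inner
bracket is expanded with a remainder $O(m^{-K-2})$, so that the outer
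bracket turns this remainder into $O(m^{-K-1})$. The terms up to order
$m^{-K}$ cancel by the deformed equation. Hence
$\|\tilde r\|=O(m^{-K-1})$ on $I$.

For $K=0$, Proposition~\ref{P:stab} gives (a). Under the hypothesis of
(b) we have $\tilde\delta(0)=O(m^{-K})$, and therefore
$\tilde\delta(t)=O(m^{-K})$ on $I$. In operator norm this gives
\[
\|Z-\tilde Z\|+\|\dot Z-\dot{\tilde Z}\|=O(m^{n/2-K}).
\]
As $K$ is arbitrary, (b) follows. \qed

\section{Proof of Theorem \ref{T:quant}}\label{S:quant}

\subsection{The domain}
The first lemma justifies the computations below. Its proof follows a
standard pattern, cf.\ \cite{RS}.

\begin{lemma}\label{L:dom}
$H$ is essentially self-adjoint on $C_c^\infty$. For every Schwartz
function $\psi$, the curve $t\mapsto\psi(t)$ is smooth in the Schwartz
space.
\end{lemma}

\begin{proof}
In this proof constants $c$ may depend on $m$ and $\hbar$. Put
$\rho=(1+|Z|^2)^{1/2}$. Then $V+\Lambda\ge-c\rho$. Let $\chi_R$ be a
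cut-off to the ball of radius $2R$, equal to one on the ball of radius
$R$, with $|\nabla\chi_R|\le c/R$.

Suppose $u,Hu\in L^2$. Let $g>0$ be smooth, with $|\nabla g|\le cg$ and
$\rho g^2$ bounded. Integrate $\re\langle\chi_R^2g^2u,Hu\rangle$ by
parts and let $R\to\infty$. This gives
\begin{equation}\label{E:cacc}
\nn{g\nabla u}^2\le c\big(\nn{gHu}^2+\nn{\rho^{1/2}gu}^2\big).
\end{equation}
In particular $\rho^{-1/2}\nabla u\in L^2$, so
$\nn{\nabla\chi_R\cdot\nabla u}\to0$. If $Hu=\pm\ii u$, the imaginary
part of $\langle\chi_R^2u,Hu\rangle$ now shows that $u=0$. Thus $H$ is
essentially self-adjoint.

We show by induction on $l$ that $\nn{\rho^l\psi(t)}$ is locally bounded
for every Schwartz function $\psi$. For $0<\eta\le1$ put
$\rho_\eta=\rho/(1+\eta\rho)$ and $g=\rho_\eta^{l-1}(1+\eta\rho)^{-2}$.
Then $g\le\rho^{l-1}$ and $\rho g^2\le2\rho_\eta^{2l}$, and
$|\nabla g|\le cg$ uniformly in $\eta$. By \eqref{E:cacc},
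\[
\frac d{dt}\nn{\rho_\eta^l\psi}^2
\le c\,\nn{\rho_\eta^l\psi}\,\nn{g\nabla\psi}
\le c\big(\nn{\rho_\eta^l\psi}^2+\nn{\rho^{l-1}H\psi}^2\big).
\]
The last term is locally bounded, by the induction hypothesis for
$H\psi$. Apply Gronwall's lemma and let $\eta\to0$.

So all $\rho^lH^k\psi(t)$ are locally bounded in $L^2$. The potential is
a polynomial. Hence the elliptic estimates for $\Delta$ bound all
Schwartz seminorms of $\psi(t)$ and of its time derivatives.
\end{proof}

\subsection{The fermionic force}

\begin{lemma}\label{L:ferm}
For $u\in\Sp$ we have
$\sum_{i,c}|(\partial\Lambda/\partial z_{ic})u|^2\le(24\eps)^2|u|^2$.
\end{lemma}

\begin{proof}
Fix $i$. After an orthogonal change of the index $\alpha$, the matrix
$\gamma^i$ is diagonal with entries $\pm1$. Then
\[
\frac{\partial\Lambda}{\partial z_{ic}}
=\hbar\sum_{\alpha=1}^{16}\pm J_{\alpha c},\qquad
J_{\alpha c}=\frac\ii2\sum_{a,b}c_{abc}\,\theta_{\alpha a}\theta_{\alpha b}.
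\]
The square of a bivector in a Clifford algebra has components of degree
$0$ and $4$ only. In $\sum_cJ_{\alpha c}^2$ the component of degree $4$
vanishes by the Jacobi identity. The scalar component is
$\frac18\sum c_{abc}^2$, which is at most $m^2N^4/4$ by
\eqref{E:csum}. The $J_{\alpha c}$ are Hermitian. So the triangle
inequality bounds the sum over $c$ by $(8\eps)^2|u|^2$. There are nine
values of $i$.
\end{proof}

\subsection{The stability}
Write $\psi=\psi(t)$ and $\D=\D_t(\psi(t))$. Now $p$ denotes the
operator $P-v(t,Z)$, and $q$ acts by multiplication. For an operator
$O(t)$ put $\dot O=\partial_tO+\frac\ii\hbar[H,O]$. As $H$ is symmetric,
\[
\frac d{dt}\nn{O\psi}^2=2\re\langle O\psi,\dot O\psi\rangle .
\]
We have $\dot P=-\nabla V-\nabla\Lambda$. For a matrix-valued function
$G(t,Z)$, acting as a scalar on $\Sp$,
\[
\dot G\psi=(\partial_tG)\psi+dG\,(P\psi)-\tfrac{\ii\hbar}2(\Delta G)\psi .
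\]
Also $\Delta F_{ij}=0$, because $F_{ij}$ is bilinear in $Z_i$ and $Z_j$
for $i\ne j$. The substitution which led to \eqref{E:pq} therefore gives
\begin{align*}
\dot p_i\psi&=\sum_j\mb{Z_j}{q_{ji}\psi}+A_i\psi-dv_i\,(p\psi)
+\tfrac{\ii\hbar}2(\Delta v_i)\psi-(\nabla_i\Lambda)\psi,\\
\dot q_{ij}\psi&=\mb{Z_i}{p_j\psi}-\mb{Z_j}{p_i\psi}+B_{ij}\psi
-db_{ij}\,(p\psi)+\tfrac{\ii\hbar}2(\Delta b_{ij})\psi .
\end{align*}
The brackets act on the matrix factor. In the derivative of
$\nn{p\psi}^2+\frac12\nn{q\psi}^2$ they cancel at every point $Z$, by
\eqref{E:cancel}.

The terms with $A$, $B$, $dv$ and $db$ have norm at most $C(\D+1/m)$, by
Lemma~\ref{L:AB}(b) and Lemma~\ref{L:weyl}(a). The Laplacians contribute
at most $C\hbar N^2\le C\eps$, by Lemma~\ref{L:weyl}(d). The fermionic
term is bounded by Lemma~\ref{L:ferm}. Hence
\begin{equation}\label{E:q1}
\frac d{dt}\Big(\nn{p\psi}^2+\tfrac12\nn{q\psi}^2\Big)
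\le C\,\D\,\Big(\D+\frac1m+\eps\Big).
\end{equation}

It remains to treat $u(t,Z)=\dist_t(Z)^2$. This function is locally
Lipschitz, and its derivatives grow at most linearly. At a point where
it is differentiable choose a minimizing $U$, and put
$Y=Z-UT_{X_t}U^*$. There
\[
\nabla u=2Y,\qquad \partial_tu=-2\langle Y,UT_{\dot X_t}U^*\rangle .
\]
By \eqref{E:vb} and \eqref{E:near} we get
$|\partial_tu+\langle\nabla u,v\rangle|\le C\dist_t(\dist_t+1/m)$.

Since $\Lambda$ is Hermitian, $\partial_t|\psi|^2+\dv j=0$, with the
current
\[
j=\re\langle\psi,P\psi\rangle_{\Sp}
=v\,|\psi|^2+\re\langle\psi,p\psi\rangle_{\Sp}.
\]
So $\nn{\dist_t\psi}^2$ is Lipschitz in $t$, and for almost all $t$
\begin{equation}\label{E:q2}
\frac d{dt}\nn{\dist_t\psi}^2
=\int\big(|\psi|^2\partial_tu+\langle\nabla u,j\rangle\big)
\le C\,\D\,\Big(\D+\frac1m\Big).
\end{equation}
Adding \eqref{E:q1} and \eqref{E:q2}, Gronwall's lemma gives (a).

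\subsection{The invariant states}\label{SS:states}
By the constraint, $\sum_i\dot X_i\,dX_i=d\phi$ at $t=0$ for a real
function $\phi$ on $M$. For small vectors $w$ normal to $X_0(M)$ at
$X_0(\sigma)$ put
\[
s(X_0(\sigma)+w)=\phi(\sigma)+\dot X_0(\sigma)\cdot w .
\]
After a cut-off we obtain a real function $s\in C_c^\infty(\R^d)$ with
\begin{equation}\label{E:s}
(\nabla s)(X_0)=\dot X_0 .
\end{equation}

Let $\gamma$ be the Gaussian probability density on $\Her^d$ with centre
$Z^0=T_{X_0}$ and variance $\hbar/m$ in each coordinate. Let
$\bar\gamma$ be its average over $U(N)$. Define
\[
\psi(Z)=\sqrt{\bar\gamma(Z)}\;e^{\ii\tau(s(Z))/\hbar}\cdot1 .
\]
This function is gauge invariant and has norm one. The density
$\bar\gamma$ is a centred Gaussian times the Laplace transform of a
measure with compact support. All derivatives of positive order of the
logarithm of such a transform are bounded. The derivatives of
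$\tau(s(Z))$ are bounded too. Hence $\psi$ is a Schwartz function.

Write $Z=Z^0+Y$. Using \eqref{E:csum} for the last integral, we compute
\begin{gather*}
\int|Y|^2\gamma=\frac{d\,\eps}{m^2},\qquad
\hbar^2\int|\nabla\sqrt\gamma|^2=\frac{d\,\eps}4,\\
\int|F(Y)|^2\gamma\le\frac{2d^2\eps^2}{m^2}.
\end{gather*}
Since $\|Z^0\|\le C$ and $|q(0,Z^0)|\le C/m$, we have
\[
\dist_0(Z)+|q(0,Z)|\le Cm|Y|+|F(Y)|+C/m .
\]
The left hand side is gauge invariant, so its square has the same
integral against $\gamma$ and $\bar\gamma$. Therefore
$\nn{\dist_0\psi}+\nn{q\psi}\le C(\sqrt\eps+1/m)$.

By Lemma~\ref{L:weyl}(e),
\[
|p\psi|\le\hbar\,|\nabla\sqrt{\bar\gamma}|
+|(\nabla s)(Z)-v(0,Z)|\,\sqrt{\bar\gamma}.
\]
The integral $\int|\nabla\sqrt\gamma|^2=\frac14\int|\nabla\gamma|^2/\gamma$
does not increase under averaging, by the Cauchy-Schwarz inequality. So
the first term has norm at most $C\sqrt\eps$. By \eqref{E:s} and
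\eqref{E:near} the second term is at most
$C(\dist_0+1/m)\sqrt{\bar\gamma}$. Thus
$\D_0(\psi)\le C(\sqrt\eps+1/m)$, and (b) follows from (a).

\subsection{The lower bound}
We use the uncertainty principle, in the spirit of \cite{Sim}. Fix $t$
and a state $\psi$, and write $\D=\D_t(\psi)$. Choose real functions
$G_j\in C_c^\infty(\R^d)$ which equal $x_j$ on $X(I\times M)$. Consider
the vector field on $\Her^d$ with components
\[
K_i(Z)=\ii\sum_j[G_j(Z),q_{ji}].
\]
It satisfies $|K|\le C|q|$. Integration by parts gives
\begin{equation}\label{E:unc}
\hbar\,\Big|\int(\dv K)\,|\psi|^2\Big|
=2\,|\operatorname{Im}\langle K\psi,p\psi\rangle|\le C\,\D^2 .
\end{equation}

The map $W\mapsto A'WA''$ on matrices has trace $N^2\tau(A')\tau(A'')$.
By \eqref{E:duh}, the terms of $\dv K$ in which $G_j$ or $b_{ji}$ is
differentiated are therefore $O(N^2(1+|q|))$. Differentiating $F_{ji}$
with respect to $Z_i$ gives the map
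$W\mapsto-m\sum_{j\ne i}[G_j(Z),[Z_j,W]]$. Hence
\[
-\hbar\dv K=2(d-1)\,\eps\,\Theta(Z)+O\big(\eps\,(1+|q|)/m\big),
\]
where
\[
\Theta(Z)=\sum_j\big(\tau(G_j(Z)Z_j)-\tau(G_j(Z))\,\tau(Z_j)\big).
\]
By \eqref{E:near} and Theorem~\ref{T:BT},
\[
\Theta(Z)=\int\Big|X_t-\int X_t\,d\mu\Big|^2d\mu+O(\dist_t(Z)+1/m).
\]
The integral has a positive lower bound on $I$, because $X_t$ is not
constant. Also $d\ge2$. So \eqref{E:unc} yields
$\eps\,(c_1-C\D-C/m)\le C\D^2$ with $c_1>0$. For large $m$, either $\D$
is bounded below by a positive constant, or $\D^2\ge c_2\eps$ with
$c_2>0$. This is (c). \qed

\section{Additional Properties}\label{S:add}

\subsection{Existence of embedded solutions}
For constrained data on surfaces, local existence is due to \cite{AAR}.
The fields $v$ and $b$ give a short proof in general.

\begin{proposition}\label{P:exist}
For every embedding $X_0:M\to\R^d$ and every smooth
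$\dot X_0:M\to\R^d$ there is an embedded solution with these data on
some interval $[0,t_1]$. Two embedded solutions with the same data
agree.
\end{proposition}

\begin{proof}
Regard $R=0$, $S=0$ from \eqref{E:RS} as a system on $\R^d$ for $v_i$
and $b_{ij}$, $i<j$. Apart from the transport term $v\cdot\nabla$, its
symbol at $\xi$ consists of interior and exterior multiplication by the
vector $(b_j\cdot\xi)_j$. These maps are adjoint to each other, so the
system is symmetric hyperbolic. Choose compactly supported initial data
satisfying \eqref{E:vb} at $t=0$. For a short time there is a smooth
solution with bounded derivatives \cite{Kato}.

Let $X_t$ be the image of $X_0$ under the flow of $v$. It is an
embedding. By $S=0$, the functions $\{X_i,X_j\}-b_{ij}(t,X)$ solve a
homogeneous linear ordinary differential equation in $t$. So they
vanish. Then $R=0$ gives \eqref{E:mem}.

If $X$ and $X'$ are embedded solutions with the same data, then
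Theorem~\ref{T:class}(a) gives $|T_{X_t-X'_t}|\to0$. By
Theorem~\ref{T:BT} the square of this norm tends to
$\int|X_t-X_t'|^2d\mu$. Hence $X=X'$.
\end{proof}

\subsection{The Gauss law}\label{SS:gauss}
The physical solutions of \eqref{E:mat} are those for which the
conserved quantity $\sum_i[Z_i,\dot Z_i]$ vanishes. Let $X$ be embedded
and constrained, and take $s$ as in Section~\ref{SS:states}. The data
\[
Z(0)=T_{X_0},\qquad \dot Z(0)=(\nabla s)(T_{X_0})
\]
satisfy the Gauss law exactly, by Lemma~\ref{L:weyl}(e). By \eqref{E:s}
and Lemma~\ref{L:toe} they have $\delta(0)=O(1/m)$. So every constrained
embedded membrane is a limit of physical matrix solutions.

\subsection{Observables}
In the matrix model the distributions of mass, momentum and membrane
charge are described by symmetrized traces \cite{KT2}. They converge in
mean square.

\begin{proposition}
Let $X$ be embedded and let $f\in C_c^\infty(\R^d)$. For every state
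$\psi$, the $L^2$ norms of the three functions
\begin{gather*}
\tau(f(Z))\,\psi-\Big(\int f(X_t)\,d\mu\Big)\psi,\\
\tau(f(Z)\,P_i\psi)-\Big(\int f(X_t)\,\dot X_i\,d\mu\Big)\psi,\\
\tau(f(Z)F_{ij})\,\psi-\Big(\int f(X_t)\,\{X_i,X_j\}\,d\mu\Big)\psi
\end{gather*}
are at most $C(\D_t(\psi)+1/m)$.
\end{proposition}

\begin{proof}
Replacing $P$ by $v(t,Z)$ and $F$ by $b(t,Z)$ causes an error of at most
$C[f]_0\D_t(\psi)$. Then apply \eqref{E:near} and Theorem~\ref{T:BT}.
\end{proof}

\subsection{Self-intersections}
The embedding hypothesis is needed, even if it fails only at one
instant. The mechanism in the following example is known in physics as
moduli trapping \cite{Kof}.

\begin{proposition}
There is a constrained solution $X$ of \eqref{E:mem} on a disconnected
surface, such that $X_0$ is an immersion and $X_t$ is an embedding for
$0<t\le t_1$, with the following property. There are solutions of
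\eqref{E:mat} which obey the Gauss law and satisfy
\[
\delta(0)=O(m^{-1/4}),\qquad \dist_t(Z(t))\ge t-\tfrac12m^{-1/2}.
\]
\end{proposition}

\begin{proof}
Take a constrained embedded solution $X'$ on a surface $M'$, and the
matrix solution $Z'$ of Section~\ref{SS:gauss}. Let $M$ consist of two
copies of $M'$, and put $X=(X',\pm t,0,0)$ on the two copies. The space
of sections for $M$ is the tensor product of that for $M'$ with $\C^2$.
With the Pauli matrices $\sigma_1,\sigma_3$ put
\[
Z=\big(Z'\otimes1,\;x\,1\otimes\sigma_3,\;y_1\,1\otimes\sigma_1,\;
y_2\,1\otimes\sigma_1\big).
\]
This path obeys the Gauss law. It solves \eqref{E:mat} if
\[
\ddot x=-4m^2|y|^2x,\qquad \ddot y=-4m^2x^2y .
\]
Take $x(0)=0$, $\dot x(0)=1$, $y(0)=(m^{-1/4},0)$ and
$\dot y(0)=(0,m^{-1/4})$. The last three matrices commute at $t=0$, so
$\delta(0)=O(m^{-1/4})$.

The energy $\frac12(\dot x^2+|\dot y|^2)+2m^2x^2|y|^2$ is conserved and
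is at most~$1$. The angular momentum
$y_1\dot y_2-y_2\dot y_1=m^{-1/2}$ is conserved too. Hence
\[
1\ge2m\,|x|\,|y|\,|\dot y|\ge2\sqrt m\,|x| .
\]
The corresponding component of $T_{X_t}$ is $t\,1\otimes\sigma_3$, which
has norm~$t$. This gives the lower bound for $\dist_t$.
\end{proof}

The two sheets of the membrane separate, whereas the matrices keep them
together for all times.

\end{document}
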